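\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{Interpolated RANKING for Online Vertex-Weighted\\ Bipartite Matching with Random Arrivals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study online vertex-weighted bipartite matching when the online vertices arrive in random order. Jin and Williamson \cite{JW21} proved a competitive ratio of 0.6629 for a generalization of RANKING. The best ratio known today, with or without weights, is 0.698015, and is due to Peng and Tang \cite{PT26}. We raise it to 0.6982. The bound of Peng and Tang comes from a computer-verified inequality for a step function on a $240\times 240$ grid. We prove that if such an inequality gives a ratio of $\Gamma$ on an $N\times N$ grid, then an explicit smoothing of the step function gives a ratio of $(N\Gamma+\frac34-\frac{7}{4N})/(N+1)$. The proof uses their inequality as a black box and needs no further computation. The numerical gain is small, and little room remains for this type of analysis: we also give a short proof that it cannot exceed 0.7016.
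\end{abstract}

\section{Introduction}
\label{sec:intro}

An instance of online vertex-weighted bipartite matching is a bipartite graph with a set $V$ of \emph{offline} vertices, a set $U$ of \emph{online} vertices, and a weight $w_v\ge 0$ for each $v\in V$. The algorithm starts out knowing $V$ and the weights. The online vertices then appear one after another, each with its incident edges. Each must be matched at once to a free neighbor or be given up for good. The value of the matching is the total weight of the offline vertices that it covers. An algorithm has \emph{competitive ratio} $\Gamma$ if its expected value is always at least $\Gamma$ times the value of the best matching.

Karp, Vazirani, and Vazirani \cite{KVV90} posed the unweighted problem and proved that their RANKING algorithm has the optimal ratio $1-\frac1e$ when an adversary picks the arrival order. Aggarwal, Goel, Karande, and Mehta \cite{AGKM11} obtained the same ratio with weights, and Devanur, Jain, and Kleinberg \cite{DJK13} gave a primal-dual proof of both results. More is possible in the \emph{random arrival model}, where the order is a uniformly random permutation. For unweighted graphs this was shown by Karande, Mehta, and Tripathi \cite{KMT11} and by Mahdian and Yan \cite{MY11}, the latter with a ratio of 0.696.

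For weighted graphs with random arrivals, Huang, Tang, Wu, and Zhang \cite{HTWZ19} introduced a version of RANKING governed by a function $g$ on the unit square, and proved a ratio of 0.6534. Jin and Williamson \cite{JW21} found a better $g$ by solving a linear program on a grid and interpolating, and reached 0.6629. Both papers work with a relaxation of a stronger bound, suggested by Huang et al., in which an adversary picks two curves in the square. Peng and Tang optimized this two-curve bound over step functions. They first obtained 0.6862 by linear programming \cite{PT25}, and then 0.698015 by a minimum-cut computation on a $240\times240$ grid \cite{PT26}. To our knowledge this is the best ratio to date, even for unweighted graphs. These weighted results assume that the number of online vertices is known, and so do we.

We prove a competitive ratio of 0.6982. When all weights are equal our algorithm is the original RANKING, so the best known guarantee for that algorithm improves as well.

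Like Jin and Williamson, we interpolate between values on a grid. They then evaluate the interpolated function numerically. We instead prove that interpolation creates slack, without knowing the values on the grid. Given two curves in the square, we round them to the grid at random in two ways, one of which may shift them by a cell. The first rounding shows that interpolation loses little. The second shows that it gains $\Omega(1/N)$ on an $N\times N$ grid whenever the curves are unbalanced in a certain sense. On the remaining curves, the constant function $\frac12$ already achieves about $\frac34$. Mixing in a small amount of this constant therefore gives a gain on all pairs of curves.

Section \ref{sec:background} describes the algorithm, the two-curve bound, and the result of Peng and Tang that we use. Section \ref{sec:interp} defines our function $g$ and states the main theorem. Section \ref{sec:round} gives the rounding argument, and Section \ref{sec:check} completes the proof. Section \ref{sec:upper} bounds what any choice of $g$ can achieve in this analysis, and Section \ref{sec:conc} lists open questions.

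\section{Background}
\label{sec:background}

Each offline vertex $v$ has a \emph{rank} $y_v$ and each online vertex $u$ has an \emph{arrival time} $t_u$. All of these are independent and uniform in $[0,1)$. The algorithm can generate the times itself, by sorting $|U|$ uniform samples and giving the $i$th smallest to the $i$th arrival.

Let $g(t,y)$ take values in $[0,1]$, and be nonincreasing in $t$ and nondecreasing in $y$. (The arguments are in the opposite order in \cite{JW21}.) RANKING with the function $g$ matches $u$ to the unmatched neighbor $v$, if there is one, with the largest \emph{utility} $w_v(1-g(t_u,y_v))$. Ties go to the smaller rank. For the analysis, $u$ receives a \emph{gain} $\theta_u$ equal to this utility, and $v$ receives $\theta_v=w_v\,g(t_u,y_v)$. Unmatched vertices gain nothing. The gains are nonnegative and add up to the value of the matching. Summing over the edges of an optimal matching, we see that the ratio is at least $\Gamma$ provided that $\E[\theta_u+\theta_v]\ge\Gamma w_v$ for every edge $(u,v)$.

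\begin{defn}
A \emph{configuration} $C=(\alpha,\beta)$ is a pair of measurable functions from $[0,1)$ to $[0,1]$ for which the subsets $\{(t,y):y>\alpha(t)\}$ and $\{(t,y):t>\beta(y)\}$ of $[0,1)^2$ are disjoint. Let $K$ be the union of these two sets. For a measurable $g:[0,1)^2\to[0,1]$, put
\[
a(t)=\begin{cases} g(t,\alpha(t))&\text{if }\alpha(t)<1,\\ 1&\text{if }\alpha(t)=1,\end{cases}
\qquad
b(y)=\begin{cases} g(\beta(y),y)&\text{if }\beta(y)<1,\\ 0&\text{if }\beta(y)=1.\end{cases}
\]
The \emph{loss} of $g$ on $C$ is
\[
L_g(C)=\iint_K \bigl(a(t)-b(y)\bigr)\,dt\,dy .
\]
\end{defn}

The next lemma is the two-curve bound. It was proposed in \cite{HTWZ19} and proved in \cite{PT25}. We include the proof in our notation.

\begin{lemma}[\cite{HTWZ19,PT25}]
\label{lem:twocurve}
Let $g:[0,1)^2\to[0,1]$ be continuous, nonincreasing in $t$, and nondecreasing in $y$. If $L_g(C)\le1-\Gamma$ for every configuration in which $\beta$ is nondecreasing, then RANKING with the function $g$ has competitive ratio at least $\Gamma$.
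\end{lemma}

\begin{proof}
Fix an edge $(u,v)$ with $w_v>0$, scale so that $w_v=1$, and fix all times and ranks other than $t=t_u$ and $y=y_v$. The \emph{reference run} is the run with both $u$ and $v$ deleted.

Let $\beta(y)$ be the time at which $v$ is matched when only $u$ is deleted, or 1 if $v$ stays unmatched. This is the first time at which a neighbor of $v$ prefers $v$ to its outcome in the reference run, so $\beta$ is nondecreasing. Let $z(t)$ be the neighbor that $u$ would choose among those unmatched at time $t$ in the reference run. Let $\alpha_0(t)$ be the supremum of the ranks $y$ at which $u$ prefers $v$ to $z(t)$, or 1 if $z(t)$ does not exist. With $\sup\emptyset=0$, set
\[
\alpha(t)=\max\bigl\{\alpha_0(t),\ \sup\{y:\beta(y)<t\}\bigr\}.
\]
Then $C=(\alpha,\beta)$ is a configuration. Almost every $(t,y)\notin K$ has $t<\beta(y)$ and $y<\alpha_0(t)$. At such a point $u$ is matched to $v$, and $\theta_u+\theta_v=1$.

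For points of $K$, observe that if the unmatched offline vertices of one run form a subset of those of another, then this remains true after the same online vertex arrives in both. It follows that $z(t)$ is available to $u$ in the actual run. If $\alpha(t)<1$, then the utility of $z(t)$ is at least $1-g(t,y')$ for all $y'>\alpha(t)$. By continuity, $\theta_u\ge1-a(t)$. It also follows that adding $u$ cannot delay the matching of $v$, so $\theta_v\ge b(y)$. Integrating gives $\E[\theta_u+\theta_v]\ge1-L_g(C)$.
\end{proof}

Write $I_i=[\frac iN,\frac{i+1}N)$. We call $g_0$ an \emph{$N$-step function} if it has a constant value $\gamma_{ij}\in[0,1]$ on $I_i\times I_j$ for all $0\le i,j\le N-1$, where $\gamma_{ij}$ is nonincreasing in $i$, nondecreasing in $j$, and $\gamma_{ii}=\frac12$. The following is the only result that we use without proof.

\begin{theorem}[Peng and Tang {\cite[Sections 4--6]{PT26}}]
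\label{thm:pt}
There are numbers $h_0\ge\dots\ge h_{239}>0$ such that the $240$-step function $g_0$ with $\gamma_{ij}=h_i/(h_i+h_j)$ satisfies $1-L_{g_0}(C)\ge0.698015$ for every configuration $C$.
\end{theorem}

Here $1-L_{g_0}$ is the two-curve objective from which Peng and Tang derive their competitive ratio. They verify the bound by a maximum-flow computation in exact integer arithmetic, and their full constant is $0.698015475248$.

\section{Interpolating a Step Function}
\label{sec:interp}

Let $g_0$ be an $N$-step function. Extend its table of values by setting
\[
\gamma_{iN}=1\quad(i<N),\qquad \gamma_{Nj}=0\quad(j<N),\qquad \gamma_{NN}=\tfrac12 .
\]
The extended table is still monotone. It has $\gamma_{ij}\ge\frac12$ for $j\ge i$ and $\gamma_{ij}\le\frac12$ for $j\le i$. Hence two entries that are adjacent in a row or a column differ by at most $\frac12$.

We interpolate first in the rank and then in the time. For $0\le s<1$, define
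\begin{align*}
P_i\bigl(\tfrac{j+s}N\bigr)&=(1-s)\gamma_{ij}+s\gamma_{i,j+1} &&(0\le i\le N,\ 0\le j<N),\\
g_1\bigl(\tfrac{i+s}N,y\bigr)&=P_i(y) &&(0\le i<N),\\
g_2\bigl(\tfrac{i+s}N,y\bigr)&=(1-s)P_i(y)+sP_{i+1}(y) &&(0\le i<N).
\end{align*}
Our algorithm uses the function
\begin{equation}
\label{eq:g}
g(t,y)=\frac{N\,g_2(t,y)+\frac12}{N+1}.
\end{equation}
It is continuous, takes values in $[0,1]$, and has the monotonicity required by Lemma \ref{lem:twocurve}.

\begin{theorem}
\label{thm:main}
Let $N\ge9$, and let $g_0$ be an $N$-step function with $L_{g_0}(C)\le1-\Gamma$ for every configuration $C$. Then RANKING with the function \eqref{eq:g} has competitive ratio at least
\[
\frac{N\Gamma+\frac34-\frac7{4N}}{N+1}.
\]
\end{theorem}

\begin{corollary}
\label{cor:main}
There is a $0.6982$-competitive algorithm for online vertex-weighted bipartite matching with random arrivals. On unweighted graphs with random arrivals, the RANKING algorithm of \cite{KVV90} is $0.6982$-competitive.
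\end{corollary}

\begin{proof}
By Theorem \ref{thm:pt} we may take $N=240$ and $\Gamma=0.698015$. The numerator in Theorem \ref{thm:main} is then larger than $167.5236+0.7427=168.2663$, while $241\cdot0.6982=168.2662$. With equal weights, each online vertex takes its unmatched neighbor of smallest rank.
\end{proof}

The next two sections prove Theorem \ref{thm:main}.

\section{Rounding a Configuration}
\label{sec:round}

For a configuration $C=(\alpha,\beta)$, let $\chi$ be the indicator function of $K$, and define
\begin{align*}
T&=\{t:\alpha(t)<1\}, & p&=|T|, & c(t)&=\int_0^1\chi(t,y)\,dy,\\
S&=\{y:\beta(y)<1\}, & q&=|S|, & r(y)&=\int_0^1\chi(t,y)\,dt.
\end{align*}
Here $|\cdot|$ is Lebesgue measure. Primes will denote the same objects for a configuration $C'$. We write $x^+=\max(x,0)$, and for $\kappa,x\in[0,1]$ we set
\[
\psi_\kappa(x)=\tfrac18\bigl(1-\kappa\max(1,Nx)\bigr)^+ .
\]

\subsection{Rounding One Coordinate}

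The following lemma is stated for general functions $P_i$, because we apply it once to each coordinate.

\begin{lemma}
\label{lem:round}
Let $P_0,\dots,P_N:[0,1)\to[0,1]$ be measurable functions such that, for all $i<N$ and all $y$,
\[
0\le P_i(y)-P_{i+1}(y)\le\tfrac12,\qquad P_0(0)=\tfrac12,\qquad (1-y)P_N(y)\le\tfrac1{8N}.
\]
For $0\le s<1$, let $G(\frac{i+s}N,y)=P_i(y)$ and $F(\frac{i+s}N,y)=(1-s)P_i(y)+sP_{i+1}(y)$. For every configuration $C$ and every $\kappa\in[0,1]$, there is a random configuration $C'$ such that
\begin{equation}
\label{eq:round}
N L_F(C)\le N\,\E[L_G(C')]+\frac\kappa2\Bigl(q-\frac12+\frac1{8N}\Bigr)+\int_S\psi_\kappa(r(y))\,dy,
\end{equation}
and such that every bounded measurable $\varphi\ge0$ satisfies
\begin{equation}
\label{eq:stats}
\E\int_{T'}\varphi(c'(t))\,dt\le\int_T\varphi(c(t))\,dt+\frac{\kappa\,\varphi(1)}{2N}.
\end{equation}
\end{lemma}

\begin{proof}
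Let $a$ and $b$ be the functions in the definition of $L_F(C)$. Put $A_i(t)=P_i(\alpha(t))$ for $t\in T$ and $A_i(t)=1$ for $t\notin T$. Then
\begin{equation}
\label{eq:a}
a(t)=(1-\sigma)A_i(t)+\sigma A_{i+1}(t)\le A_i(t)\qquad\text{for }t=\tfrac{i+\sigma}N\in I_i .
\end{equation}
Put $Q_k=P_k$ for $k<N$ and $Q_k=0$ for $k\ge N$.

\medskip\noindent\textbf{Two roundings.}
Take one point $t_i=\frac{i+\sigma_i}N$ from each interval $I_i$, and let $k(y)$ be the number of indices $i$ with $t_i\le\beta(y)$. Note that $t_i>\beta(y)$ if and only if $k(y)\le i$. Define $C^0=(\alpha^0,\beta^0)$ and $C^1=(\alpha^1,\beta^1)$ as follows.
\begin{itemize}
\item Let $\alpha^0=\alpha(t_i)$ on $I_i$, and let $\beta^0(y)=k(y)/N$.
\item Let $\alpha^1=0$ on $I_0$ and $\alpha^1=\alpha(t_i)$ on $I_{i+1}$ for $i\le N-2$, and let $\beta^1(y)=\min\{k(y)+1,N\}/N$.
\end{itemize}
At any time in the interior of $I_i$, the two regions of $C^0$ have the same sections as the two regions of $C$ have at time $t_i$. In $C^1$ these sections occur one interval later. The last one is dropped, and over $I_0$ the first region contains every $y>0$ while the second is empty. At the left endpoint of an interval the sections can only be smaller. Thus $C^0$ and $C^1$ are configurations.

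For $j\in\{0,1\}$, let
\[
Z_j=\sum_{i=0}^{N-1}\int_0^1\chi(t_i,y)\bigl(A_{i+j}(t_i)-Q_{k(y)+j}(y)\bigr)\,dy .
\]
By definition, $Z_0=NL_G(C^0)$. To compare $Z_1$ with $NL_G(C^1)$, let $R=\int_0^1Q_{k(y)+1}(y)\,dy$. This integrand vanishes outside $S$, since $k(y)=N$ there. We obtain $NL_G(C^1)$ from $Z_1$ by adding the contribution of $I_0$, which is $P_0(0)-R=\frac12-R$, and removing the term $i=N-1$.

In the removed term, the ranks in $S$ contribute at most $q-R$. A rank $y\notin S$ contributes only if $y>\alpha(t_{N-1})$, and then the integrand is $P_N(\alpha(t_{N-1}))$. By the hypothesis on $P_N$, these ranks contribute at most $\frac1{8N}$ in total. The unknown quantity $R$ now cancels, and
\begin{equation}
\label{eq:shift}
Z_1\le NL_G(C^1)+q-\tfrac12+\tfrac1{8N}.
\end{equation}

Next we compare $Z_0$ and $Z_1$ with
\begin{equation}
\label{eq:LF}
NL_F(C)=\sum_{i=0}^{N-1}\int_0^1\!\!\int_0^1\chi\bigl(\tfrac{i+\sigma}N,y\bigr)\Bigl(a\bigl(\tfrac{i+\sigma}N\bigr)-b(y)\Bigr)\,d\sigma\,dy .
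\end{equation}
For $y\notin S$, both $b(y)$ and the $Q$ terms are zero. For $y\in S$, write $\beta(y)=\frac{m+s}N$ with $m$ an integer and $0\le s<1$, and set
\[
\Delta=P_m(y)-P_{m+1}(y),\qquad D(y)=s(1-s)\Delta\in[0,\tfrac18].
\]
We have $k(y)=m$ if $\sigma_m>s$, and $k(y)=m+1$ otherwise. Therefore
\begin{equation}
\label{eq:Q}
\begin{gathered}
b(y)=P_{m+1}(y)+(1-s)\Delta,\\
Q_{k(y)}(y)\le P_{m+1}(y)+\Delta\,\one[\sigma_m>s],\qquad Q_{k(y)+1}(y)\le P_{m+1}(y).
\end{gathered}
\end{equation}

\medskip\noindent\textbf{First experiment.}
Let $j=0$, and let the $\sigma_i$ be independent and uniform. By \eqref{eq:a}, the $A$ terms of $\E[Z_0]$ are at least the $a$ terms of \eqref{eq:LF}. Now fix $y\in S$ and use \eqref{eq:Q}. For $i\ne m$, independence gives $\E[Q_{k(y)}(y)\mid\sigma_i]\le b(y)$. For $i=m$, we have $Q_{k(y)}(y)-b(y)\le s\Delta\,\one[\sigma_m>s]$, and the right side is nonnegative with mean $D(y)$. Hence
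\begin{equation}
\label{eq:exp1}
NL_F(C)\le\E[Z_0]+\int_SD(y)\,dy .
\end{equation}

\medskip\noindent\textbf{Second experiment.}
Let $j\in\{0,1\}$ be a fair coin. Given $j$, let the $\sigma_i$ be independent, with density $2(1-\sigma)$ if $j=0$ and $2\sigma$ if $j=1$. Each $\sigma_i$ is then uniform, and $\Pr[j=1\mid\sigma_i]=\sigma_i$. By \eqref{eq:a}, $\E[A_{i+j}(t_i)\mid\sigma_i]=a(t_i)$. Again fix $y\in S$. For $i\ne m$ we have $\Pr[\sigma_m>s\mid j=0,\sigma_i]=(1-s)^2$, so \eqref{eq:Q} gives
\[
\E[Q_{k(y)+j}(y)\mid\sigma_i]\le P_{m+1}(y)+(1-s)^2\Delta=b(y)-D(y).
\]
For $i=m$ it gives
\[
\E[Q_{k(y)+j}(y)\mid\sigma_m]\le P_{m+1}(y)+(1-\sigma_m)\Delta\,\one[\sigma_m>s]\le b(y).
\]
Since $\sum_{i\ne m}\E[\chi(t_i,y)]\ge(Nr(y)-1)^+$, we conclude that
\begin{equation}
\label{eq:exp2}
NL_F(C)\le\E[Z_j]-\int_SD(y)\,(Nr(y)-1)^+\,dy .
\end{equation}

\medskip\noindent\textbf{Combining the experiments.}
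Run the first experiment with probability $1-\kappa$ and the second with probability $\kappa$, and let $C'=C^j$. Take the corresponding convex combination of \eqref{eq:exp1} and \eqref{eq:exp2}. The coefficient of $D(y)$ is
\[
1-\kappa-\kappa(Nr(y)-1)^+=1-\kappa\max(1,Nr(y)).
\]
As $0\le D(y)\le\frac18$, the integrand is at most $\psi_\kappa(r(y))$. The event $j=1$ has probability $\kappa/2$, and applying \eqref{eq:shift} on this event proves \eqref{eq:round}.

Finally, the description of the sections of $C^0$ and $C^1$ shows that
\[
\int_{T'}\varphi(c'(t))\,dt\le\frac1N\sum_{i=0}^{N-1}\one[t_i\in T]\,\varphi(c(t_i))+\frac{\one[j=1]\,\varphi(1)}N .
\]
Each $t_i$ is uniform in $I_i$, so taking expectations proves \eqref{eq:stats}.
\end{proof}

\subsection{Rounding Both Coordinates}

The loss is symmetric in time and rank. For a function $f$, let $f^*(t,y)=1-f(y,t)$, and for $C=(\alpha,\beta)$, let $C^*=(\beta,\alpha)$. Passing to $f^*$ and $C^*$ reflects $K$ in the diagonal and replaces $(a,b)$ by $(1-b,1-a)$. Hence $L_{f^*}(C^*)=L_f(C)$. It also exchanges $(T,p,c)$ with $(S,q,r)$.

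\begin{lemma}
\label{lem:both}
Under the hypotheses of Theorem \ref{thm:main}, every configuration $C$ and all $\kappa,\lambda\in[\frac3N,1]$ satisfy
\[
NL_{g_2}(C)\le N(1-\Gamma)+\frac\kappa2\Bigl(q-\frac12\Bigr)+\frac\lambda2\Bigl(p-\frac12\Bigr)
+\int_S\psi_\kappa(r(y))\,dy+\int_T\psi_\lambda(c(t))\,dt+\varepsilon(\kappa,\lambda),
\]
where $\varepsilon(\kappa,\lambda)=\frac{\kappa+\lambda}{16N}+\frac{\kappa\lambda}{4N}$.
\end{lemma}

\begin{proof}
The functions $P_i$ of Section \ref{sec:interp} satisfy the hypotheses of Lemma \ref{lem:round}. The first two hypotheses follow from the properties of the extended table. For the third, $P_N$ vanishes outside $I_{N-1}$, and at $y=\frac{N-1+s}N$ we have $(1-y)P_N(y)=\frac{s(1-s)}{2N}\le\frac1{8N}$. So there is a random $C'$ for which \eqref{eq:round} and \eqref{eq:stats} hold with $F=g_2$ and $G=g_1$.

The functions $\tilde P_j(x)=1-\gamma_{\lfloor Nx\rfloor,j}$, for $0\le j\le N$, also satisfy the hypotheses, with $\tilde P_N=0$. For these we have $F=g_1^*$ and $G=g_0^*$. Apply \eqref{eq:round} with parameter $\lambda$ to each outcome of $(C')^*$. By symmetry and the assumption on $g_0$,
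\[
NL_{g_1}(C')\le N(1-\Gamma)-\frac\lambda4+\frac\lambda{16N}+\int_{T'}\varphi(c'(t))\,dt,
\qquad\text{where }\varphi=\frac\lambda2+\psi_\lambda .
\]
Since $\lambda N\ge1$, we have $\varphi(1)=\lambda/2$. By \eqref{eq:stats}, the last integral has expectation at most
\[
\frac{\lambda p}2+\int_T\psi_\lambda(c(t))\,dt+\frac{\kappa\lambda}{4N}.
\]
Substituting into the first application of \eqref{eq:round} proves the lemma.
\end{proof}

\begin{remark}
After both roundings, the two curves are constant on each interval $I_i$ and take values in $\{0,\frac1N,\dots,1\}$. Both roundings also keep $\beta$ nondecreasing. So Corollary \ref{cor:main} needs Theorem \ref{thm:pt} only for the finitely many configurations of this kind.
\end{remark}

\section{Checking the Bound}
\label{sec:check}

We now add the loss $L_{1/2}$ of the constant function $\frac12$. For this function, $a(t)-b(y)$ equals $0$ on $T\times S$, and equals $\frac12$ when exactly one of $t\in T$ and $y\in S$ holds. No point with $t\notin T$ and $y\notin S$ lies in $K$. Thus
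\begin{equation}
\label{eq:half}
L_{1/2}(C)\le\frac12\int_S\min\{r(y),1-p\}\,dy+\frac12\int_T\min\{c(t),1-q\}\,dt .
\end{equation}
To collect these integrands with those of Lemma \ref{lem:both}, define
\begin{align*}
M_\kappa(p)&=\max_{0\le x\le1}\Bigl\{\tfrac12\min(x,1-p)+\psi_\kappa(x)\Bigr\},\\
\Phi&=q\,M_\kappa(p)+p\,M_\lambda(q)+\tfrac\kappa2\bigl(q-\tfrac12\bigr)+\tfrac\lambda2\bigl(p-\tfrac12\bigr).
\end{align*}
The parameters $\kappa$ and $\lambda$ appear only in the analysis, so they may depend on the configuration.

\begin{lemma}
\label{lem:check}
Let $N\ge9$. For all $p,q\in[0,1]$ there are $\kappa,\lambda\in[\frac3N,1]$ with $\Phi+\varepsilon(\kappa,\lambda)\le\frac14+\frac7{4N}$.
\end{lemma}

\begin{proof}
For $\kappa\ge\frac3N$ we have $\psi_\kappa(x)\le\frac18(1-3x)^+$. We first record three bounds on $M_\kappa$ for such $\kappa$.
\begin{enumerate}
\item[(a)] \emph{If $p\le\frac23$, then $M_\kappa(p)\le\frac{1-p}2$.} For $x\ge\frac13$ the term $\psi_\kappa(x)$ vanishes. For $x\le\frac13$ the expression being maximized is at most $\frac x2+\frac{1-3x}8=\frac{1+x}8\le\frac16\le\frac{1-p}2$.

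\item[(b)] \emph{If $p\ge\frac23$, then $M_\kappa(p)\le\frac{2-p}8$.} The function $\frac12\min(x,1-p)+\frac18(1-3x)^+$ equals $\frac{1+x}8$ for $x\le1-p$, and is nonincreasing afterwards.

\item[(c)] \emph{If $p\ge\frac23$ and $\kappa=2p-1$, then $M_\kappa(p)\le\frac{1-p}2+\frac3{4N}$.} Here $\kappa\ge\frac13$, so $\psi_\kappa(x)=0$ for $x\ge\frac3N$. For smaller $x$, add the inequalities $\psi_\kappa(x)\le\frac{1-\kappa}8=\frac{1-p}4$ and $\frac12\min(x,1-p)\le\frac{x+1-p}4$.
\end{enumerate}
Let $X=p-\frac12$ and $Y=q-\frac12$, and note that
\[
\frac{q(1-p)}2+\frac{p(1-q)}2=\frac14-XY .
\]
The statement is unchanged when $(p,\kappa)$ is exchanged with $(q,\lambda)$, so we assume $p\ge q$. We take $\lambda=\frac3N$ throughout. We always have $\varepsilon(\kappa,\lambda)\le\frac3{8N}$.

\medskip\noindent\textbf{Case 1: $p\le\frac23$.}
Take $\kappa=\max(2X,\frac3N)$. By (a),
\[
\Phi\le\frac14+\Bigl(\frac\kappa2-X\Bigr)Y+\frac{3X}{2N}.
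\]
If $X\le0$, then $Y\le0$ and $\Phi\le\frac14$. Otherwise $0\le\frac\kappa2-X\le\frac3{2N}$ and $Y\le X\le\frac16$, so $\Phi\le\frac14+\frac1{2N}$. In both situations $\Phi+\varepsilon\le\frac14+\frac7{8N}$.

\medskip\noindent\textbf{Case 2: $q\le\frac23\le p$.}
Take $\kappa=2X$, which lies in $[\frac3N,1]$ because $N\ge9$. By (c) for $p$ and (a) for $q$,
\[
\Phi\le\frac14-XY+\frac{3q}{4N}+XY+\frac{3X}{2N}\le\frac14+\frac5{4N}.
\]
Hence $\Phi+\varepsilon\le\frac14+\frac{13}{8N}$.

\medskip\noindent\textbf{Case 3: $q\ge\frac23$.}
Take $\kappa=\frac3N$. By (b),
\[
\Phi\le\frac{p+q-pq}4+\frac{3(X+Y)}{2N}\le\frac14+\frac3{2N}.
\]
Here $\varepsilon=\frac3{8N^2}+\frac9{4N^3}\le\frac1{4N}$, so $\Phi+\varepsilon\le\frac14+\frac7{4N}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix a configuration $C$, and choose $\kappa$ and $\lambda$ by Lemma \ref{lem:check}. The loss of a convex combination of functions is the same combination of their losses. So Lemma \ref{lem:both} and \eqref{eq:half} give
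\[
(N+1)L_g(C)=NL_{g_2}(C)+L_{1/2}(C)\le N(1-\Gamma)+\Phi+\varepsilon(\kappa,\lambda)\le N(1-\Gamma)+\frac14+\frac7{4N}.
\]
Equivalently, $1-L_g(C)\ge(N\Gamma+\frac34-\frac7{4N})/(N+1)$. The theorem now follows from Lemma \ref{lem:twocurve}.
\end{proof}

\section{Limits of our Method}
\label{sec:upper}

Peng and Tang \cite{PT25} showed by linear programming that the two-curve bound cannot exceed 0.7027. Mahdian and Yan \cite{MY11} computed a limit of 0.7014 for their closely related programs for unweighted graphs. A bound of about the same strength can be checked by hand.

\begin{theorem}
\label{thm:upper}
For every measurable $g:[0,1)^2\to[0,1]$ there is a configuration $C$, with both curves nondecreasing, such that $1-L_g(C)<0.7016$.
\end{theorem}

\begin{proof}
Let $(\tau,\eta)\in[0,\frac56]^2$ lie on the curve $(1-\tau)(1-\eta)=\frac16$. Let $C_\tau$ have $\alpha(t)=\eta$ for $t<\tau$ and $\beta(y)=\tau$ for $y<\eta$, with both functions equal to 1 elsewhere. Then
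\[
L_g(C_\tau)=(1-\eta)\int_0^\tau g(t,\eta)\,dt+(1-\tau)\int_0^\eta\bigl(1-g(\tau,y)\bigr)\,dy .
\]
Integrate along the curve against the measure $\frac{d\tau}{1-\tau}=\frac{|d\eta|}{1-\eta}$, whose total mass is $\ln6$. Let $\Omega=\{(t,y)\in[0,1)^2:(1-t)(1-y)\ge\frac16\}$. The first term integrates to $\iint_\Omega g$ and the second to $\iint_\Omega(1-g)$. Their sum is the area of $\Omega$, namely $\frac56-\frac16\ln6$. The average loss is therefore $\frac5{6\ln6}-\frac16>0.2984$.
\end{proof}

\section{Conclusion}
\label{sec:conc}

The best ratio obtainable from Lemma \ref{lem:twocurve} lies between 0.6982 and 0.7016, and its exact value is open. Theorem \ref{thm:main} uses no property of the step function beyond its monotonicity, its values on the diagonal, and its certified bound. It would therefore also improve any certificate of the same form on a finer grid.

A substantially larger ratio will need a different analysis. No algorithm can beat $1-e^{1-e}\approx0.8206$, by a result of Chierichetti, Giacchini, Panconesi, and Vattani \cite{CGPV25}. D\"utting, Feldman, and Molina \cite{DFM26} recently attained this value for unweighted graphs when the arrivals are drawn independently from a known distribution, and showed that it cannot be attained when the distribution is unknown. It would be interesting to know how much of their gain carries over to random arrivals.

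\begin{thebibliography}{HTWZ19}

\bibitem[AGKM11]{AGKM11}
G.~Aggarwal, G.~Goel, C.~Karande, and A.~Mehta.
Online vertex-weighted bipartite matching and single-bid budgeted allocations.
In \emph{SODA}, 2011.

\bibitem[CGPV25]{CGPV25}
F.~Chierichetti, M.~Giacchini, A.~Panconesi, and A.~Vattani.
A new impossibility result for online bipartite matching problems.
In \emph{ICALP}, 2025.

\bibitem[DFM26]{DFM26}
P.~D\"utting, M.~Feldman, and M.~Molina.
Optimal online stochastic matching.
arXiv:2610.19866, 2026.

\bibitem[DJK13]{DJK13}
N.~R. Devanur, K.~Jain, and R.~D. Kleinberg.
Randomized primal-dual analysis of RANKING for online bipartite matching.
In \emph{SODA}, 2013.

\bibitem[HTWZ19]{HTWZ19}
Z.~Huang, Z.~G. Tang, X.~Wu, and Y.~Zhang.
Online vertex-weighted bipartite matching: Beating $1-1/e$ with random arrivals.
\emph{ACM Transactions on Algorithms}, 15(3), 2019.

\bibitem[JW21]{JW21}
B.~Jin and D.~P. Williamson.
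Improved analysis of RANKING for online vertex-weighted bipartite matching in the random order model.
In \emph{WINE}, 2021. arXiv:2007.12823.

\bibitem[KMT11]{KMT11}
C.~Karande, A.~Mehta, and P.~Tripathi.
Online bipartite matching with unknown distributions.
In \emph{STOC}, 2011.

\bibitem[KVV90]{KVV90}
R.~M. Karp, U.~V. Vazirani, and V.~V. Vazirani.
An optimal algorithm for on-line bipartite matching.
In \emph{STOC}, 1990.

\bibitem[MY11]{MY11}
M.~Mahdian and Q.~Yan.
Online bipartite matching with random arrivals: An approach based on strongly factor-revealing LPs.
In \emph{STOC}, 2011.

\bibitem[PT25]{PT25}
B.~Peng and Z.~G. Tang.
Revisiting Ranking for online bipartite matching with random arrivals: The primal-dual analysis.
In \emph{EC}, 2025. arXiv:2503.04196.

\bibitem[PT26]{PT26}
B.~Peng and Z.~G. Tang.
Harmonic Ranking for edge-weighted oblivious matching.
arXiv:2608.12176, 2026.

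\end{thebibliography}

\end{document}
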